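\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{thm:planar}}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rd}[1]{\lfloor #1\rfloor_u}

\begin{document}
\title[Log-concavity of planar flows]{Is the number of integer flows in a planar network log-concave?}
\author{Claude}
\date{Autonomous unpublished manuscript}

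\begin{abstract}
Let $K(b)$ be the weighted number of integer flows with excess vector $b$ in a directed graph. Barvinok asked whether $K(b)\geq\prod_i K(b_i)^{\alpha_i}$ whenever the integer vector $b$ is a convex combination $\sum_i\alpha_ib_i$ of integer vectors. We prove this for all planar graphs, for any number of points and arbitrary log-concave edge weights. In particular, it holds for contingency tables with two rows.

More generally, we obtain the inequality for all cographic matrices, which settles this case of a question of Leake and Mohammadi Yekta. The proof rests on an entropic Pr\'ekopa--Leindler inequality for arbitrary convex combinations on $\ZZ^n$. The case of non-planar graphs is left open.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite directed graph. We regard a vector $x\in\ZZ^E$ as an integer flow in $G$. Its \emph{excess} $\partial x\in\ZZ^V$ records at each vertex the inflow minus the outflow. Suppose that every edge $e$ carries a log-concave weight $f_e\colon\ZZ\to[0,\infty)$. The weighted number of flows with excess $b\in\ZZ^V$ is
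\[
K_f(b):=\sum_{x\in\ZZ^E,\ \partial x=b}\ \prod_{e\in E}f_e(x_e).
\]
If every $f_e$ is the indicator function of the nonnegative integers, then this is the Kostant partition function of $G$. If moreover $G$ is a complete bipartite graph, directed from one side to the other, then it counts the nonnegative integer matrices with given row and column sums, also known as \emph{contingency tables}.

By the Brunn--Minkowski inequality, the volume of the polytope of nonnegative real flows is a log-concave function of $b$. Barvinok \cite{Bar} asked whether the number of lattice points behaves in the same way. He considered the weights $f_e(k)=w_e^k$ for $k\geq0$ and $f_e(k)=0$ for $k<0$.

\begin{question}\label{Q}
Let $b,b_1,\dots,b_N\in\ZZ^V$ and let $\alpha_1,\dots,\alpha_N$ be positive real numbers with sum $1$, such that $b=\sum_i\alpha_ib_i$. Is it true that
\begin{equation}\label{eq:BM}
K_f(b)\geq\prod_{i=1}^N K_f(b_i)^{\alpha_i}\ ?
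\end{equation}
\end{question}

Leake and Mohammadi Yekta \cite{LM} recently proved log-concavity along lines, for all unimodular matrices in place of $\partial$. They ask for the inequality for general convex combinations in \cite[Question 1.6]{LM}. On a lattice, the latter is a strictly stronger property. For instance, let a function on $\ZZ^2$ take the value $1$ at $(1,0)$, $(0,1)$ and $(-1,-1)$, the value $1/2$ at the origin, and the value $0$ elsewhere. It is log-concave along every line, but it violates the analogue of \eqref{eq:BM}. The reason is that a convex combination of three or more lattice points cannot in general be formed two points at a time without leaving the lattice.

Our main result answers Question \ref{Q} for planar graphs. There is no restriction on the position of the sources and sinks, and the excess may vary at all vertices simultaneously.

\begin{mainthm}
Let $G$ be a planar directed graph with log-concave weights $f_e$. Then \eqref{eq:BM} holds for every convex combination $b=\sum_i\alpha_ib_i$ with $b,b_1,\dots,b_N\in\ZZ^V$.
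\end{mainthm}

This covers the weighted contingency tables with two rows, see Corollary \ref{cor:tables}. We deduce the theorem from an inequality for height functions on an arbitrary graph, Theorem \ref{thm:heights}. That result also answers the question of \cite{LM} for all cographic matrices, see Corollary \ref{cor:cographic}. As an application, in Theorem \ref{thm:count} we determine the number of integer flows in a simple planar network up to a factor $11^{|V|}$, regardless of the size of $b$.

All of these results rest on Theorem \ref{thm:entropy}. It says that random lattice points can be averaged and then rounded back to the lattice without loss of entropy, even if one common threshold is used for all coordinates. The common threshold is essential, because it rounds the differences of the coordinates correctly as well.

We do not settle Question \ref{Q} for non-planar graphs. In particular, general tables with at least three rows and three columns are not covered. Example \ref{ex:K33} shows that the stronger statement which our proof yields for planar graphs fails for $K_{3,3}$, so a further idea is needed there.

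\medskip
\paragraph{\bf Related work}
Barvinok \cite{Bar} proved \eqref{eq:BM} for all networks up to a correction factor which depends on the excesses. Lower bounds for contingency tables by means of Lorentzian polynomials are due to Br\"and\'en, Leake and Pak \cite{BLP}.

A Pr\'ekopa--Leindler inequality for rounded midpoints was found by Klartag and Lehec \cite{KL}, and it was extended to other operations on pairs of points by Halikias, Klartag and Slomka \cite{HKS}. The case $n=1$, $N=2$, $\alpha_1=\alpha_2$ of Theorem \ref{thm:entropy} is due to Gozlan, Roberto, Samson and Tetali \cite{GRST}, who use the monotone coupling. Slomka \cite{Slo} carried their method to $\ZZ^n$ by coupling one coordinate after the other, as Knothe \cite{Kno} did in $\RR^n$. We use the same two couplings. What allows us to treat any number of points with arbitrary coefficients is the integral formula for the entropy in Lemma \ref{lem:formula}. Rounding with a common threshold is the device behind the Lov\'asz extension and the theory of L-convex functions, cf.\ Murota \cite{Mur}.

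\section{Notation and preliminaries}

Throughout, $\alpha_1,\dots,\alpha_N$ are positive real numbers with sum $1$. Sums of nonnegative terms are allowed to be infinite, and a product is zero as soon as one factor is zero. We set $\log0=-\infty$ and $0\cdot(-\infty)=0$.

For a function $f\colon\ZZ\to[0,\infty)$ we write $\widehat f$ for the linear interpolation of its logarithm, so
\[
\widehat f(k+\theta):=(1-\theta)\log f(k)+\theta\log f(k+1)\qquad\text{for }k\in\ZZ,\ 0\leq\theta<1.
\]
We call $f$ \emph{log-concave} if $\widehat f$ is concave. Equivalently, the support of $f$ is an interval and $f(k)^2\geq f(k-1)f(k+1)$ for all $k$.

The \emph{entropy} of a discrete random variable $X$ is
\[
H(X):=-\sum_x\PP(X=x)\log\PP(X=x).
\]
We refer to \cite{CT} for its basic properties. If $X$ takes finitely many values, all in a countable set $\Omega$, and $w\colon\Omega\to[0,\infty)$ is a function, then Jensen's inequality gives
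\begin{equation}\label{eq:gibbs}
H(X)+\EE\log w(X)\leq\log\sum_{x\in\Omega}w(x).
\end{equation}
Equality holds if the law of $X$ is proportional to $w$. A \emph{coupling} of random variables $X_1,\dots,X_N$ is a joint law under which each $X_i$ has its given law.

\subsection{Rounding with a common threshold}

For $t\in\RR$ and $u\in[0,1)$ we set
\[
\rd{t}:=\lfloor t+u\rfloor.
\]
For a vector $t$, we apply this operation to each coordinate, with the same $u$. Integer vectors are left unchanged. For a fixed vector $t$, the map $u\mapsto\rd{t}$ takes finitely many values, each on an interval of positive length.

\begin{lemma}\label{lem:round}
Let $s,t\in\RR$.
\begin{enumerate}
\item For every $f\colon\ZZ\to[0,\infty)$ and $c\in\ZZ$ we have
\[
\int_0^1\log f\bigl(c+\rd{t}-\rd{s}\bigr)\,du=\widehat f(c+t-s).
\]
\item If $s\leq t$, then
\[
\int_0^1\min\bigl(1,\rd{t}-\rd{s}\bigr)\,du=\min(1,t-s).
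\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $t-s=k+\theta$ with $k\in\ZZ$ and $0\leq\theta<1$, and let $v$ be the fractional part of $s+u$. Then $\rd{t}-\rd{s}=k+\lfloor\theta+v\rfloor$. If $u$ is uniformly distributed on $[0,1)$, then so is $v$. Hence the difference equals $k+1$ with probability $\theta$ and $k$ with probability $1-\theta$. Both claims follow.
\end{proof}

\section{General inequalities for the integer lattice}

In this section we compare the entropy of several random lattice points with that of their rounded average. No convexity assumption is needed.

\begin{theorem}\label{thm:entropy}
Let $X_1,\dots,X_N$ be random vectors in $\ZZ^n$, each taking finitely many values. Then there is a coupling such that $X:=\sum_i\alpha_iX_i$ satisfies
\begin{equation}\label{eq:entropy}
\int_0^1H\bigl(\rd{X}\bigr)\,du\geq\sum_{i=1}^N\alpha_iH(X_i).
\end{equation}
\end{theorem}

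\begin{remark}
On the left-hand side of \eqref{eq:entropy}, the entropy is computed for each fixed $u$. So the randomness of the threshold is not counted. This is why the same threshold can be used again for every coordinate.
\end{remark}

The proof requires two preparatory results. The first one expresses the entropy of a random integer as a concave functional of its quantile function.

\begin{lemma}\label{lem:formula}
Let $R\colon(0,1)\to\ZZ$ be bounded and nondecreasing, and let $P$ be uniformly distributed on $(0,1)$. Then
\begin{equation}\label{eq:formula}
H\bigl(R(P)\bigr)=\iint_{0<p<q<1}\frac{\min\bigl(1,R(q)-R(p)\bigr)}{q-p}\,dp\,dq.
\end{equation}
\end{lemma}

\begin{proof}
The level sets of $R$ are intervals. Let $\ell_1,\dots,\ell_m$ be their nonzero lengths, so that $\sum_j\ell_j=1$ and $H(R(P))=-\sum_j\ell_j\log\ell_j$.

The numerator in \eqref{eq:formula} is $0$ if $p$ and $q$ lie in the same level set, and it is $1$ otherwise. For $0<s<1$, the set of those $p\in(0,1-s)$ with $R(p+s)\neq R(p)$ has measure
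\[
1-s-\sum_j\max(\ell_j-s,0)=\sum_j\bigl(\ell_j(1-s)-\max(\ell_j-s,0)\bigr).
\]
For $0<\ell\leq1$ we compute
\[
\int_0^1\frac{\ell(1-s)-\max(\ell-s,0)}{s}\,ds
=\int_0^\ell(1-\ell)\,ds+\int_\ell^1\frac{\ell(1-s)}{s}\,ds=-\ell\log\ell.
\]
The claim follows by substituting $q=p+s$ in \eqref{eq:formula} and summing over $j$.
\end{proof}

This yields the one-dimensional case, which is the key step.

\begin{proposition}\label{prop:dimone}
Theorem \ref{thm:entropy} holds for $n=1$.
\end{proposition}

\begin{proof}
For $0<p<1$ let $Q_i(p):=\min\{k\in\ZZ\mid\PP(X_i\leq k)\geq p\}$. This function is bounded and nondecreasing, and $Q_i(P)$ has the law of $X_i$ if $P$ is uniformly distributed on $(0,1)$. We couple the $X_i$ by using the same $P$ for all of them. Then $X=Q(P)$, where $Q:=\sum_i\alpha_iQ_i$.

For $p<q$, Lemma \ref{lem:round}(2) and the concavity of $t\mapsto\min(1,t)$ give
\begin{align*}
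\int_0^1\min\bigl(1,\rd{Q(q)}-\rd{Q(p)}\bigr)\,du
&=\min\bigl(1,Q(q)-Q(p)\bigr)\\
&\geq\sum_i\alpha_i\min\bigl(1,Q_i(q)-Q_i(p)\bigr).
\end{align*}
We divide by $q-p$ and integrate over $0<p<q<1$. All integrands are nonnegative, so the order of integration may be changed. Lemma \ref{lem:formula} applies to each $Q_i$, and for each fixed $u$ it applies to the function $p\mapsto\rd{Q(p)}$. The result is \eqref{eq:entropy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
We argue by induction on $n$, starting from Proposition \ref{prop:dimone}. Let $n\geq2$ and write $X_i=(Y_i,Z_i)$ with $Y_i\in\ZZ^{n-1}$ and $Z_i\in\ZZ$.

First, couple $Y_1,\dots,Y_N$ according to the induction hypothesis. Next, consider a value $(y_1,\dots,y_N)$ which this tuple takes with positive probability. For each $i$, take the conditional law of $Z_i$ given $Y_i=y_i$, and couple these $N$ laws according to Proposition \ref{prop:dimone}. We use the result as the conditional law of $(Z_1,\dots,Z_N)$ given $(y_1,\dots,y_N)$. Then each pair $(Y_i,Z_i)$ has the law of $X_i$.

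Set $Y:=\sum_i\alpha_iY_i$ and $Z:=\sum_i\alpha_iZ_i$. Averaging the inequality of Proposition \ref{prop:dimone} over $(y_1,\dots,y_N)$, we obtain
\[
\int_0^1H\bigl(\rd{Z}\mid Y_1,\dots,Y_N\bigr)\,du\geq\sum_i\alpha_iH(Z_i\mid Y_i).
\]
For fixed $u$, the vector $\rd{Y}$ is a function of $Y_1,\dots,Y_N$. As conditioning does not increase the entropy, the chain rule gives
\[
H\bigl(\rd{X}\bigr)=H\bigl(\rd{Y}\bigr)+H\bigl(\rd{Z}\mid\rd{Y}\bigr)
\geq H\bigl(\rd{Y}\bigr)+H\bigl(\rd{Z}\mid Y_1,\dots,Y_N\bigr).
\]
Integrating over $u$, we conclude that
\[
\int_0^1H\bigl(\rd{X}\bigr)\,du\geq\sum_i\alpha_i\bigl(H(Y_i)+H(Z_i\mid Y_i)\bigr)=\sum_i\alpha_iH(X_i).\qedhere
\]
\end{proof}

\subsection{Alcoved polytopes}

A first consequence is a Brunn--Minkowski inequality for lattice points with no correction term. Following Lam and Postnikov \cite{LP}, a polytope in $\RR^n$ is called \emph{alcoved} if it is defined by inequalities $t_j-t_k\leq c_{jk}$ with $c_{jk}\in\ZZ$, where $0\leq j,k\leq n$ and $t_0:=0$.

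\begin{corollary}
Let $\Pi\subseteq\RR^n$ be an alcoved polytope and let $A_1,\dots,A_N\subseteq\ZZ^n$ be finite nonempty sets with $\alpha_1A_1+\dots+\alpha_NA_N\subseteq\Pi$. Then
\[
|\Pi\cap\ZZ^n|\geq\prod_{i=1}^N|A_i|^{\alpha_i}.
\]
\end{corollary}

\begin{proof}
If $t_j\leq t_k+c_{jk}$, then $\rd{t_j}\leq\rd{t_k}+c_{jk}$. So $t\in\Pi$ implies $\rd{t}\in\Pi\cap\ZZ^n$. Now apply Theorem \ref{thm:entropy} with $X_i$ uniformly distributed on $A_i$. We have $H(X_i)=\log|A_i|$, and $H(\rd{X})\leq\log|\Pi\cap\ZZ^n|$ for every $u$.
\end{proof}

\section{The cographic case}

In this section $D=(W,E)$ is an arbitrary finite directed graph, possibly with loops and multiple edges. We call $h\in\ZZ^W$ a \emph{height function}. For $h\in\RR^W$ we define $\delta h\in\RR^E$ by $(\delta h)_e:=h_w-h_v$, where $e$ is an edge from $v$ to $w$.

Fix a subset $W_0\subseteq W$. For a family $f=(f_e)_{e\in E}$ of functions $\ZZ\to[0,\infty)$, a vector $c\in\ZZ^E$ and boundary values $\eta\in\ZZ^{W_0}$, we set
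\[
Z_f(c,\eta):=\sum_{h\in\ZZ^W,\ h|_{W_0}=\eta}\ \prod_{e\in E}f_e\bigl(c_e+(\delta h)_e\bigr).
\]
We allow the weights to vary together with $c$ and $\eta$, in the following sense.

\begin{definition}
The family $f$ \emph{dominates} the families $f_1,\dots,f_N$ if
\[
\sum_{i=1}^N\alpha_i\log f_{i,e}(k_i)\leq\widehat{f_e}\Bigl(\sum_{i=1}^N\alpha_ik_i\Bigr)
\qquad\text{for all }e\in E\text{ and }k_1,\dots,k_N\in\ZZ.
\]
\end{definition}

\begin{example}\label{ex:dom}
A family $f$ of log-concave functions dominates $f,\dots,f$. One can also vary capacities. Let $f_{i,e}$ be the indicator function of an interval $[l_{i,e},m_{i,e}]$ with integer endpoints. Suppose that $l_e:=\sum_i\alpha_il_{i,e}$ and $m_e:=\sum_i\alpha_im_{i,e}$ are integers. Then the indicator functions of the intervals $[l_e,m_e]$ form a dominating family.
\end{example}

\begin{theorem}\label{thm:heights}
Suppose that $f$ dominates $f_1,\dots,f_N$. Let $c_i\in\ZZ^E$ and $\eta_i\in\ZZ^{W_0}$ satisfy $Z_{f_i}(c_i,\eta_i)>0$ for $1\leq i\leq N$. Set $c:=\sum_i\alpha_ic_i$ and $\eta:=\sum_i\alpha_i\eta_i$, and assume that $c\in\ZZ^E$. Then $Z_f(c,\rd{\eta})>0$ for all $u\in[0,1)$, and
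\begin{equation}\label{eq:heights}
\int_0^1\log Z_f\bigl(c,\rd{\eta}\bigr)\,du\geq\sum_{i=1}^N\alpha_i\log Z_{f_i}(c_i,\eta_i).
\end{equation}
In particular, if $\eta$ is integral as well, then $Z_f(c,\eta)\geq\prod_iZ_{f_i}(c_i,\eta_i)^{\alpha_i}$.
\end{theorem}

\begin{proof}
For a height function $h$ we write
\[
w_i(h):=\prod_{e\in E}f_{i,e}\bigl(c_{i,e}+(\delta h)_e\bigr)
\qquad\text{and}\qquad
w(h):=\prod_{e\in E}f_e\bigl(c_e+(\delta h)_e\bigr).
\]
Choose a finite nonempty set $\Omega_i$ of height functions $h$ with $h|_{W_0}=\eta_i$ and $w_i(h)>0$. Let $X_i$ be a random element of $\Omega_i$ whose law is proportional to $w_i$. By the equality case of \eqref{eq:gibbs},
\begin{equation}\label{eq:step1}
\log\sum_{h\in\Omega_i}w_i(h)=H(X_i)+\EE\log w_i(X_i).
\end{equation}
Couple the $X_i$ as in Theorem \ref{thm:entropy}, and let $X:=\sum_i\alpha_iX_i$.

We first compare the weights. For every edge $e$ and every outcome, the domination hypothesis and Lemma \ref{lem:round}(1) show that
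\begin{align*}
\sum_i\alpha_i\log f_{i,e}\bigl(c_{i,e}+(\delta X_i)_e\bigr)
&\leq\widehat{f_e}\bigl(c_e+(\delta X)_e\bigr)\\
&=\int_0^1\log f_e\bigl(c_e+(\delta\rd{X})_e\bigr)\,du.
\end{align*}
Here we used that $c_e$ is an integer. Summing over $e$ gives
\begin{equation}\label{eq:step2}
\sum_i\alpha_i\log w_i(X_i)\leq\int_0^1\log w\bigl(\rd{X}\bigr)\,du.
\end{equation}
The left-hand side is finite, and $\rd{X}$ takes each of its values on an interval of positive length. Hence $w(\rd{X})>0$ for all $u$. Since $X|_{W_0}=\eta$, the height function $\rd{X}$ has the boundary values $\rd{\eta}$. This proves the first claim.

Now we combine \eqref{eq:step1}, the expectation of \eqref{eq:step2}, and \eqref{eq:entropy}. Applying \eqref{eq:gibbs} for each fixed $u$, we find
\begin{align*}
\sum_i\alpha_i\log\sum_{h\in\Omega_i}w_i(h)
&\leq\int_0^1\Bigl(H\bigl(\rd{X}\bigr)+\EE\log w\bigl(\rd{X}\bigr)\Bigr)\,du\\
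&\leq\int_0^1\log Z_f\bigl(c,\rd{\eta}\bigr)\,du.
\end{align*}
Taking the supremum over the sets $\Omega_i$ yields \eqref{eq:heights}.
\end{proof}

We translate this into a statement about linear equations. For an integer matrix $A$ with columns indexed by $E$, let
\[
K_{A,f}(b):=\sum_{x\in\ZZ^E,\ Ax=b}\ \prod_{e\in E}f_e(x_e).
\]
We call $A$ \emph{cographic} if $\{x\in\ZZ^E\mid Ax=0\}=\delta\ZZ^W$ for some directed graph $D=(W,E)$. This holds precisely when the rows of $A$ span the real cycle space of $D$.

\begin{corollary}\label{cor:cographic}
Let $A$ be cographic and let $f$ dominate $f_1,\dots,f_N$. If the vectors $b,b_1,\dots,b_N\in A\ZZ^E$ satisfy $b=\sum_i\alpha_ib_i$, then
\[
K_{A,f}(b)\geq\prod_{i=1}^NK_{A,f_i}(b_i)^{\alpha_i}.
\]
\end{corollary}

\begin{proof}
We may assume that no factor on the right vanishes. Let $W_0$ consist of one vertex from each connected component of $D$. Then $\delta$ maps the height functions which vanish on $W_0$ bijectively onto the integer kernel of $A$.

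Choose a basis of the lattice $A\ZZ^E$ and lift its elements to $\ZZ^E$. This defines a linear map $\sigma\colon A\RR^E\to\RR^E$ such that $A\sigma$ is the identity and $\sigma(A\ZZ^E)\subseteq\ZZ^E$. For $b'\in A\ZZ^E$, the integer solutions of $Ax=b'$ are exactly the vectors $\sigma(b')+\delta h$. Therefore
\[
K_{A,f}(b)=Z_f(\sigma(b),0)\qquad\text{and}\qquad K_{A,f_i}(b_i)=Z_{f_i}(\sigma(b_i),0).
\]
As $\sum_i\alpha_i\sigma(b_i)=\sigma(b)$ is integral, Theorem \ref{thm:heights} applies.
\end{proof}

If $A$ is totally unimodular, then $A\ZZ^E$ contains every integer vector in the real span of the columns. In this case it suffices to assume that $b$ and the $b_i$ are integral.

\section{The planar case}

We now return to flows in a directed graph $G=(V,E)$, and we identify $\partial$ with the incidence matrix of $G$.

\begin{theorem}\label{thm:planar}
Let $G$ be a planar directed graph with log-concave weights $f_e$. Then \eqref{eq:BM} holds for every convex combination $b=\sum_i\alpha_ib_i$ with $b,b_1,\dots,b_N\in\ZZ^V$.
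\end{theorem}

\begin{remark}
\begin{enumerate}
\item The proof shows more generally that $K_f(b)\geq\prod_iK_{f_i}(b_i)^{\alpha_i}$ whenever $f$ dominates $f_1,\dots,f_N$. By Example \ref{ex:dom}, the number of integer flows is thus log-concave in the excesses and the capacities jointly.
\item For volumes of $d$-dimensional polytopes, the Brunn--Minkowski inequality even gives concavity of the $d$-th root. This does not carry over. The $2\times3$ tables with row sums $(3t,3t)$ and column sums $(2t,2t,2t)$ are the lattice points of a hexagon. For $t=0,1,2$ there are $1$, $7$ and $19$ of them, and $1+\sqrt{19}>2\sqrt7$.
\end{enumerate}
\end{remark}

For the proof we recall the classical duality between flows and height functions. Let $G$ be connected and drawn in the plane, and let $W$ be its set of faces. The dual graph $D=(W,E)$ has, for each edge $e$ of $G$, an edge from the face on the right of $e$ to the face on its left.

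\begin{lemma}\label{lem:dual}
In this situation, $\{x\in\ZZ^E\mid\partial x=0\}=\delta\ZZ^W$.
\end{lemma}

\begin{proof}
If $x=\delta h$, then the excess at a vertex is the sum of the successive differences of $h$ around this vertex, so it vanishes.

Conversely, let $\partial x=0$. A cycle of $D$ is a simple closed curve in the plane. The signed sum of $x$ along it equals, up to sign, the total excess of the vertices inside the curve, which is zero. So the signed sum of $x$ along a path in $D$ depends only on the endpoints. Summing along paths from a fixed face defines $h\in\ZZ^W$ with $\delta h=x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
The function $K_f$ is the product of the corresponding functions for the connected components, so we may assume that $G$ is connected. We may also assume that $K_f(b_i)>0$ for all $i$. Then the coordinates of each $b_i$ sum to zero, and so do those of $b$. Every integer vector with coordinate sum zero is the excess of an integer flow supported on a spanning tree. Hence $b,b_1,\dots,b_N\in\partial\ZZ^E$.

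By Lemma \ref{lem:dual} the matrix $\partial$ is cographic, and by Example \ref{ex:dom} the family $f$ dominates $f,\dots,f$. So the claim is a special case of Corollary \ref{cor:cographic}.
\end{proof}

For a nonnegative real $m\times n$ matrix $w$, let $T(R,C;w)$ be the sum of $\prod_{j,k}w_{jk}^{x_{jk}}$ over all contingency tables $x$ with row sums $R$ and column sums $C$. Here $0^0=1$.

\begin{corollary}\label{cor:tables}
Assume that $m=2$ or, more generally, that the bipartite graph formed by the pairs $(j,k)$ with $w_{jk}>0$ is planar. Then
\[
T(R,C;w)\geq\prod_{i=1}^NT(R_i,C_i;w)^{\alpha_i}
\]
for all integral margins with $R=\sum_i\alpha_iR_i$ and $C=\sum_i\alpha_iC_i$.
\end{corollary}

\begin{proof}
Direct the edges from the rows to the columns. Give the edge $(j,k)$ the log-concave weight which is $w_{jk}^t$ for $t\geq0$ and zero for $t<0$. Then $T(R,C;w)=K_f(-R,C)$, so Theorem \ref{thm:planar} applies. For $m=2$, note that $K_{2,n}$ is planar.
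\end{proof}

The next example marks the limit of our method.

\begin{example}\label{ex:K33}
Let $G$ be a connected plane graph with log-concave weights, and let $v$ be a vertex. Write $K_f(b;y)$ for the weighted number of those flows with excess $b$ which have prescribed values $y$ on the edges at $v$. Prescribing $y$ amounts to prescribing the heights of the faces around $v$, once one of them is set to zero. Taking these faces as $W_0$ in Theorem \ref{thm:heights}, we get
\begin{equation}\label{eq:frozen}
\max_yK_f(b;y)\geq\prod_iK_f(b_i;y_i)^{\alpha_i}
\end{equation}
for all integer vectors $y_1,\dots,y_N$, provided that $b=\sum_i\alpha_ib_i$ is integral.

Inequality \eqref{eq:frozen} fails for $K_{3,3}$. Consider $3\times3$ tables with column sums $(1,1,1)$, and let $v$ be the last row. For the row sums $(0,0,3)$, $(2,1,0)$ and $(1,2,0)$, the last row is forced, and there are $1$, $3$ and $3$ tables, respectively. The average of these row sums is $(1,1,1)$. For this average, each possible last row occurs in exactly $2$ tables, but $2^3<1\cdot3\cdot3$. Note that \eqref{eq:BM} itself holds here, because there are $6$ tables altogether.
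\end{example}

\subsection{Counting flows}

Leake and Mohammadi Yekta \cite[Section 1.2]{LM} expect that inequalities of the form \eqref{eq:BM} lead to estimates with a simply exponential error. We confirm this for planar networks, using the maximum entropy method of Barvinok and Hartigan \cite{BH}.

Let $G$ be a connected planar directed graph with $r+1\geq2$ vertices and without directed cycles. Let $\tau$ be the number of its spanning trees, and let $K(b)$ be the number of nonnegative integer flows with excess $b\in\ZZ^V$. We assume that the polytope $\{x\in\RR_{\geq0}^E\mid\partial x=b\}$ contains a point with positive coordinates. Let $z$ be the point of this polytope which maximizes the strictly concave function
\[
g(x):=\sum_{e\in E}\bigl((x_e+1)\log(x_e+1)-x_e\log x_e\bigr).
\]
Finally, let $M$ be the maximum of $\prod_{e\in T}(1+z_e)$ over all spanning trees $T$.

\begin{theorem}\label{thm:count}
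With this notation,
\[
\frac{1}{(2\pi\mathrm{e})^{r/2}\sqrt{\tau}}\cdot\frac{\exp g(z)}{M}\ \leq\ K(b)\ \leq\ \frac{\exp g(z)}{M}.
\]
If $G$ has no multiple edges, then the ratio of the two bounds is less than $11^r$.
\end{theorem}

\begin{proof}
The partial derivative $\log(1+1/x_e)$ of $g$ tends to infinity as $x_e\to0$, so all coordinates of $z$ are positive. Hence the gradient $(\log(1+1/z_e))_e$ is orthogonal to the kernel of $\partial$.

Let $\xi=(\xi_e)_{e\in E}$ consist of independent geometric random variables with means $z_e$. The law of $\xi_e$ is given by the log-concave function $f_e(k)=z_e^k/(1+z_e)^{k+1}$ for $k\geq0$. For a nonnegative integer flow $x$ with excess $b$, the orthogonality gives
\[
\log\PP(\xi=x)=-\sum_e\log(1+z_e)-\sum_ez_e\log(1+1/z_e)=-g(z).
\]
Set $X:=\partial\xi$. Then $\PP(X=b')=K_f(b')$ for all $b'\in\ZZ^V$, and
\begin{equation}\label{eq:BH}
K(b)=K_f(b)\exp g(z).
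\end{equation}

We begin with the upper bound. Let $T$ be a spanning tree which attains $M$. Given the values of $\xi$ outside $T$, the equation $\partial\xi=b$ determines its values on $T$. Since $f_e\leq1/(1+z_e)$, it follows that $K_f(b)\leq1/M$.

For the lower bound, note that the random vector $(X,\log K_f(X))$ is integrable, with mean $(b,-H(X))$. The mean of an integrable random vector in a finite-dimensional space is a convex combination of finitely many of its values. So Theorem \ref{thm:planar} implies that
\begin{equation}\label{eq:jensen}
\log K_f(b)\geq-H(X).
\end{equation}

It remains to bound $H(X)$. Let $A$ be obtained from $\partial$ by deleting one row, so that $H(X)=H(A\xi)$. A maximal minor of $A$ is $\pm1$ if its columns form a spanning tree, and it is $0$ otherwise. Let $A_T$ be the submatrix belonging to $T$, and let $U$ be uniformly distributed on $[0,1)^T$ and independent of $\xi$. The integer translates of $A_T[0,1)^T$ have volume $1$ and tile $\RR^r$. Hence $A\xi+A_TU$ has differential entropy $H(X)$. Its covariance matrix is $A\Lambda A^{\mathsf T}$, where $\Lambda$ is diagonal with
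\[
0<\Lambda_{ee}\leq z_e(1+z_e)+\tfrac1{12}\leq(1+z_e)^2.
\]
By the Cauchy--Binet formula, $\det(A\Lambda A^{\mathsf T})\leq\tau M^2$. Among all laws with a given covariance matrix, the Gaussian has the largest differential entropy, cf.\ \cite[Theorem 8.6.5]{CT}. Therefore
\[
H(X)\leq\tfrac12\log\bigl((2\pi\mathrm{e})^r\tau M^2\bigr).
\]
Together with \eqref{eq:BH} and \eqref{eq:jensen}, this proves the lower bound.

Finally, suppose that $G$ has no multiple edges. Then $|E|\leq3r$ by Euler's formula. A spanning tree is determined by choosing, at each vertex other than a fixed root, the edge leading towards the root. By the inequality of arithmetic and geometric means, $\tau\leq(2|E|/r)^r\leq6^r$. As $12\pi\mathrm{e}<11^2$, the last claim follows.
\end{proof}

\end{document}
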